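\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\vt}{\overline{\otimes}}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsp}{\overline{\mathrm{span}}^{\mathrm{w}^{*}}}
\newcommand{\LI}{L^{\infty}(G)}
\newcommand{\LO}{L^{1}(G)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fcr}{\rtimes^{\mathcal{F}}}
\newcommand{\scr}{\overline{\rtimes}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Ran}{\operatorname{Ran}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

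\begin{abstract}
Let $G$ be a locally compact group. By theorems of Crann--Neufang and Andreou, $G$ has the approximation property (AP) of Haagerup and Kraus exactly when the spatial and the Fubini crossed products agree for all actions of $G$ on dual operator spaces. We prove that it suffices to test the translation invariant subspaces of $\LI$. Thus the identity $(\Ran J)^{\perp}=\Bim(J^{\perp})$ holds for all closed left ideals $J$ of $\LO$ if and only if $G$ has the AP, and otherwise it already fails for a compact operator. This settles a question of Anoussis, Katavolos and Todorov for every locally compact group. On the dual side, we prove that $G$ has the AP if and only if $G\times SU(2)\times\TT$ has Ditkin's property at infinity. In particular, there is a connected Lie group whose Fourier algebra contains a function that is not a limit of its own multiples.
\end{abstract}

\title[Translation invariant subspaces and the AP]{Crossed products of translation invariant subspaces and the approximation property}
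\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

An action of a locally compact group $G$ on a dual operator space $X$, that is, an $\LI$-comodule structure on $X$, gives rise to two crossed products. The \textit{spatial crossed product} $X\scr G$ is defined by generators and the \textit{Fubini crossed product} $X\fcr G$ by a fixed point condition. The first is contained in the second, and they agree for von Neumann algebras by the Digernes--Takesaki theorem.

The basic examples that are not von Neumann algebras are the annihilators $J^{\perp}\sub\LI$ of closed left ideals $J$ of $\LO$. Their two crossed products are the spaces $\Bim(J^{\perp})$ and $(\Ran J)^{\perp}$ of Anoussis, Katavolos and Todorov \cite{AKT}; see \cite[Proposition 5.1]{DA}. The identity
\begin{equation}\label{akt}
(\Ran J)^{\perp}=\Bim(J^{\perp})
\end{equation}
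says that jointly harmonic operators are generated by jointly harmonic functions. It was proved in \cite{AKT} for abelian, compact and weakly amenable discrete groups, and the authors asked whether it holds for all locally compact groups.

Crann and Neufang \cite{CN} showed that $X\scr G=X\fcr G$ for every $X$ if $G$ has the approximation property (AP) of Haagerup and Kraus \cite{HK}. Andreou \cite[Theorem 5.12]{An} proved the converse, and Crann, De Ro and Krajczok \cite{CDK} recently extended the equivalence to locally compact quantum groups. These converses assume the equality for arbitrary comodules, so they do not decide whether \eqref{akt} can fail.

There is a parallel problem for the Fourier algebra $A(G)$. The group $G$ has \textit{Ditkin's property at infinity}, or property $D_{\infty}$, if $u\in\overline{A(G)u}$ for all $u\in A(G)$. The AP implies $D_\infty$. The question whether every group has $D_{\infty}$ goes back to Eymard's condition (H) \cite{Ey}; see \cite[Chapter 5]{KL} and \cite[Remark 6.8]{An}. By \cite[Proposition 6.7]{An} it is equivalent to \cite[Question 4.8]{AKT1}. To our knowledge, neither problem had been resolved.

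Our main results, Theorems \ref{main} and \ref{ditkin}, hold for an arbitrary locally compact group $G$:
\begin{itemize}
\item[(A)] $G$ has the AP if and only if $X\scr G=X\fcr G$ for every w*-closed left translation invariant subspace $X$ of $\LI$. If $G$ fails the AP, then $(\Ran J)^{\perp}\setminus\Bim(J^{\perp})$ contains a compact operator for some $J$.
\item[(B)] $G$ has the AP if and only if $G\times SU(2)\times\TT$ has property $D_{\infty}$.
\end{itemize}
The groups $SL(3,\mathbb{R})$ and $SL(3,\mathbb{Z})$ fail the AP \cite{LdS}. Hence both have ideals violating \eqref{akt}, and $SL(3,\mathbb{R})\times SU(2)\times\TT$ fails $D_{\infty}$.

In both proofs, the failure of the AP first yields an infinite series of tensors that has trace one and annihilates certain maps. Obstructions of this kind are familiar from Grothendieck's trace criterion, which de Laat \cite{dL} recently applied to $C^{*}_{\lambda}(SL(3,\mathbb{Z}))$. A counterexample to \eqref{akt} or to $D_{\infty}$, however, is a single elementary tensor, and the main task is to replace the series by one term. For (A) we prove that, when $G$ is non-amenable, a null sequence of compactly supported compact operators can be obtained from one compact operator by applying a bounded sequence of measures. For (B) we use the failure of spectral synthesis on $\TT$.

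The paper has six sections. Section \ref{sec2} fixes notation and states the known results that we need. Section \ref{sec3} constructs the series of tensors and section \ref{sec4} proves the factorization theorem. Statements (A) and (B) are proved in sections \ref{sec5} and \ref{sec6} respectively.

\section{Preliminaries}\label{sec2}

Throughout, $G$ is a locally compact group and $|L|$ is the left Haar measure of $L\sub G$. We write $\lambda$ and $\rho$ for the left and right regular representations, $L(G)=\lambda(G)''$, $\cB=B(L^{2}(G))$, and $\cK$ for the compact operators in $\cB$. Bounded functions on $G$ are regarded as multiplication operators.

\subsection{Right translations}

Let $\ell^{1}(G)$ be the convolution algebra of discrete measures. We write its product by juxtaposition and its unit as $1$, and we identify group elements with point masses. It acts contractively on $\cB$, by normal maps preserving $\cK$, through
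\[b\cdot T=\sum_{s\in G}b(s)\rho_{s}T\rho_{s}^{*}.\]
Thus $s\cdot\lambda_{t}=\lambda_{t}$, and $(s\cdot f)(t)=f(ts)$ for $f\in\LI$.

We say that $T$ is \textit{carried} by a compact set $L$ if $T=1_{L}T1_{L}$. In that case $s\cdot T$ is carried by $Ls^{-1}$. If finitely many operators are carried by pairwise disjoint sets, the norm of their sum is the largest of their norms. The compact operators carried by compact sets form a dense subspace $\cK_{c}$ of $\cK$.

\subsection{Crossed products of invariant subspaces}

Give $\LI$ the comultiplication $\alpha_{G}(f)(s,t)=f(ts)$. Its subcomodules are its w*-closed left translation invariant subspaces, which we simply call \textit{invariant subspaces}. They are exactly the annihilators of the closed left ideals of $\LO$. For an invariant subspace $X$, the definitions in \cite[Section 4]{An} and the Digernes--Takesaki theorem give
\begin{align*}
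X\scr G&=\wsp\{(1\ot\lambda_{s})\alpha_{G}(f)(1\ot\lambda_{t}):\ f\in X,\ s,t\in G\},\\
X\fcr G&=(X\vt\cB)\cap(\LI\rtimes G).
\end{align*}

For $\psi\in\cB_{*}$ and $T\in\cB$, define a bounded continuous function by
\[\Gamma_{\psi}(T)(z)=\psi(z\cdot T),\qquad z\in G.\]
Then $\Gamma_{\psi}(s\cdot T)=s\cdot\Gamma_{\psi}(T)$, and each left translate of $\Gamma_{\psi}(T)$ equals $\Gamma_{\psi'}(T)$ for some $\psi'\in\cB_*$. Put
\begin{align*}
\Bim(X)&=\wsp\{\lambda_{s}f:\ s\in G,\ f\in X\},\\
F(X)&=\{T\in\cB:\ \Gamma_{\psi}(T)\in X\text{ for all }\psi\in\cB_{*}\}.
\end{align*}
Since $X$ is invariant, $\Bim(X)$ is the w*-closed $L(G)$-bimodule generated by $X$. Also, $T\in F(J^{\perp})$ means that $\int h(z)\,z\cdot T\,dz=0$ for all $h\in J$. Therefore $F(J^{\perp})=(\Ran J)^{\perp}$ by \cite[Lemma 3.1]{AKT}.

The next result is \cite[Proposition 5.1]{DA}. We recall its short proof.

\begin{pro}\label{model}
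There is a normal *-isomorphism $\Phi\colon\cB\to\LI\rtimes G$ which maps $\Bim(X)$ onto $X\scr G$ and $F(X)$ onto $X\fcr G$, for every invariant subspace $X$.
\end{pro}
\begin{proof}
Let $\Phi(T)\in\LI\vt\cB$ be the function $z\mapsto z\cdot T$. This is a normal *-monomorphism with $\Phi(f)=\alpha_{G}(f)$ and $\Phi(\lambda_{s})=1\ot\lambda_{s}$, which identifies the images of $\cB$ and $\Bim(X)$. Finally, $\Phi(T)\in X\vt\cB$ if and only if all slices $(\mathrm{id}\ot\psi)\Phi(T)=\Gamma_{\psi}(T)$ belong to $X$.
\end{proof}

\subsection{Multipliers and the approximation property}

Let $MA(G)$ and $M_{0}A(G)$ be the spaces of bounded and of completely bounded multipliers of $A(G)$. We use three known facts.
\begin{itemize}
\item[(M1)] $M_{0}A(G)$ is the dual of a Banach space $Q(G)$ in which $C_{c}(G)$ is dense, the pairing being integration \cite{dCH}.
\item[(M2)] A continuous function $\varphi$ is in the unit ball of $M_{0}A(G)$ if and only if all finite matrices $[\varphi(x_{i}^{-1}y_{j})]$ have Schur multiplier norm at most $1$ \cite{BF,Ha}.
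\item[(M3)] If $\varphi\times1\in MA(G\times SU(2))$, then $\varphi\in M_{0}A(G)$, and the two norms are equal \cite[Theorem 1.6]{dCH}.
\end{itemize}
By definition, $G$ has the AP if $1$ is in the w*-closure of $A(G)$ in $M_{0}A(G)$. Amenable groups have the AP. If $G$ fails the AP, the Hahn--Banach theorem gives $q\in Q(G)$ with
\begin{equation}\label{q}
\la1,q\ra=1,\qquad\la v,q\ra=0\quad\text{for all }v\in A(G).
\end{equation}
We will transport $q$ to Banach space projective tensor products $\ot_{\pi}$ by the following lemma.

\begin{lem}\label{transfer}
Let $\mathfrak{X},\mathfrak{Y}$ be Banach spaces, $\mathfrak{X}_{0}$ a dense subspace of $\mathfrak{X}$, and $\cE$ a w*-closed subspace of $B(\mathfrak{X},\mathfrak{Y}^{*})=(\mathfrak{X}\ot_{\pi}\mathfrak{Y})^{*}$. Let $\Lambda\colon\cE\to M_{0}A(G)$ be a bounded linear map such that $\theta\mapsto\int h\Lambda(\theta)$ is w*-continuous for each $h\in C_{c}(G)$. Then for every $q\in Q(G)$ there are a null sequence $(x_{k})$ in the unit ball of $\mathfrak{X}_{0}$ and elements $y_{k}\in\mathfrak{Y}$ with $\sum\|y_{k}\|<\infty$ such that
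\[\la\Lambda(\theta),q\ra=\sum_{k}\la\theta(x_{k}),y_{k}\ra,\qquad\theta\in\cE.\]
\end{lem}
\begin{proof}
The w*-continuous functionals form a norm closed subspace of $\cE^{*}$. By (M1) it contains $\theta\mapsto\la\Lambda(\theta),q\ra$, which is therefore given by some $z\in\mathfrak{X}\ot_{\pi}\mathfrak{Y}$. Write $z=\sum_{i\geq1}z_{i}$ with $z_{i}$ in the algebraic tensor product $\mathfrak{X}_{0}\ot\mathfrak{Y}$ and $\|z_{i}\|_{\pi}<c4^{-i}$. Each $z_{i}$ is a finite sum of tensors $x\ot y$ with $x\in\mathfrak{X}_0$, $\|x\|\leq2^{-i}$ and $\sum\|y\|\leq c2^{-i}$. Enumerate all these tensors.
\end{proof}

\section{Equivariant maps and the approximation property}\label{sec3}

In this section we show that a bounded map $\cK\to\cB$ which commutes with right translations determines a completely bounded multiplier. The map itself need not be completely bounded.

Fix a compact symmetric neighborhood $V$ of the identity. Call a finite set $A\sub G$ \textit{separated} if the sets $aV$, $a\in A$, are pairwise disjoint. For a continuous function $\varphi$ on $G$, define the continuous function
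\[\varphi^{V}(g)=\frac{1}{|V|^{2}}\int_{V}\int_{V}\varphi(u^{-1}gv)\,du\,dv.\]
If $\varphi$ has compact support, then $\varphi^{V}\in A(G)$. Indeed, $\varphi^{V}(g)=|V|^{-2}\la\lambda_{g}1_{V},\overline{\varphi_{1}}\ra$, where $\varphi_{1}(t)=\int_{V}\varphi(u^{-1}t)\,du$ belongs to $C_{c}(G)$.

\begin{lem}\label{schur}
Let $\varphi$ be continuous, and suppose that $[\varphi(a^{-1}b)]_{a\in A,b\in B}$ has Schur multiplier norm at most $1$ whenever $A$ and $B$ are separated. Then $\varphi^{V}\in M_{0}A(G)$, with norm at most $(4|V^{2}|/|V|)^{2}$.
\end{lem}
\begin{proof}
Fix finitely many points $x_{i},y_{j}$ and a compact set $L$ containing all $x_{i}V$ and $y_{j}V$. Put $L'=LV^{2}$, $p=|V^{2}|/|L'|$ and $n=\lceil1/(2p)\rceil$. We use Mat\'ern's hard-core thinning: choose independent uniformly distributed points $a_{1},\dots,a_{n}\in L'$ and let
\[A=\{a_{k}:\ a_{k}\in L\text{ and }a_{l}\notin a_{k}V^{2}\text{ for all }l\neq k\}.\]
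The set $A$ is separated. For $a\in L$, the set $aV^{2}\sub L'$ has probability $p$. Hence, for every bounded Borel function $f$ on $L$,
\[\mathbb{E}\sum_{a\in A}f(a)=c\int_{L}f,\qquad\text{where }c=\frac{n(1-p)^{n-1}}{|L'|}\geq\frac{1}{4|V^{2}|}.\]
The inequality holds because $np\geq1/2$ and $(1-p)^{n-1}\geq1-(n-1)p\geq1/2$.

Let $B$ be an independent copy of $A$ and put
\[m_{ij}=\sum_{a\in A\cap x_{i}V}\ \sum_{b\in B\cap y_{j}V}\varphi(a^{-1}b).\]
Each of the sets $A\cap x_{i}V$ and $B\cap y_{j}V$ has at most one point. So $[m_{ij}]$ arises from $[\varphi(a^{-1}b)]$ by deleting or repeating rows and columns and inserting zero ones, and its Schur multiplier norm is at most $1$. The same is true of its expectation, which is $c^{2}|V|^{2}[\varphi^{V}(x_{i}^{-1}y_{j})]$. Now apply (M2).
\end{proof}

\begin{pro}\label{series}
If $G$ fails the AP, there are a null sequence $(T_{k})$ in the unit ball of $\cK_{c}$ and functionals $\omega_{k}\in\cB_{*}$ with $\sum\|\omega_{k}\|<\infty$ such that
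\[\sum_{k}\omega_{k}(T_{k})=1\quad\text{and}\quad\sum_{k}\omega_{k}\big(\lambda_{s}\Gamma_{\psi}(T_{k})\big)=0\quad\text{for all }s\in G,\ \psi\in\cB_{*}.\]
\end{pro}
\begin{proof}
Let $\cE$ be the space of bounded linear maps $\theta\colon\cK\to\cB$ with $\theta(z\cdot T)=z\cdot\theta(T)$ for all $z\in G$ and $T\in\cK$. It is w*-closed in $(\cK\ot_{\pi}\cB_{*})^{*}$. It contains the inclusion $\iota$ and the maps $\theta_{s,\psi}(T)=\lambda_{s}\Gamma_{\psi}(T)$.

Let $\xi_{a}=|V|^{-1/2}\rho_{a}1_{V}$. This unit vector is supported in $Va^{-1}$, so $(\xi_{a})_{a\in A}$ is orthonormal when $A$ is separated. Put $e_{a,b}=\la\,\cdot\,,\xi_{b}\ra\xi_{a}$ and $\omega_{a,b}(T)=\la T\xi_{b},\xi_{a}\ra$. Both depend norm continuously on $(a,b)$. Since $z\cdot e_{a,b}=e_{za,zb}$ and $\omega_{za,zb}(z\cdot T)=\omega_{a,b}(T)$, each $\theta\in\cE$ defines a continuous function $\varphi_{\theta}$ by
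\[\varphi_{\theta}(a^{-1}b)=\omega_{a,b}(\theta(e_{a,b})).\]

Let $A,B$ be separated and let $t=[t_{ab}]$ be a scalar $A\times B$ matrix. Take independent uniform random signs $\eps_{a}$, $\eps'_{b}$. The operator $T=\sum\eps_{a}\eps'_{b}t_{ab}e_{a,b}$ has norm $\|t\|$, so the matrix $[\eps_{a}\eps'_{b}\,\omega_{a,b}(\theta(T))]$ has norm at most $\|\theta\|\|t\|$. Its expectation is $[\varphi_{\theta}(a^{-1}b)t_{ab}]$. By Lemma \ref{schur}, the formula $\Lambda(\theta)=\varphi_{\theta}^{V}$ therefore defines a bounded linear map $\Lambda\colon\cE\to M_{0}A(G)$.

For $h\in C_{c}(G)$, the functional $\theta\mapsto\int h\Lambda(\theta)$ is given by the Bochner integral
\[\frac{1}{|V|^{2}}\int_{G}\int_{V}\int_{V}h(g)\,e_{u,gv}\ot\omega_{u,gv}\,du\,dv\,dg\ \in\ \cK\ot_{\pi}\cB_{*},\]
so it is w*-continuous.

Clearly $\Lambda(\iota)=1$. If $\theta=\theta_{s,\psi}$, then $\theta(e_{a,b})\xi_{b}$ is supported in $sVb^{-1}$. Thus $\varphi_{\theta}$ vanishes outside $VsV$, and $\Lambda(\theta)\in A(G)$. The result follows from Lemma \ref{transfer}, with $q$ as in \eqref{q}.
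\end{proof}

\section{Factorization of null sequences}\label{sec4}

Throughout this section $G$ is non-amenable. Our aim is the following theorem.

\begin{thm}\label{fact}
For every null sequence $(T_{k})$ in the unit ball of $\cK_{c}$, there are $T\in\cK$ and $b_{k}\in\ell^{1}(G)$ such that $\|T\|\leq1$, $\|b_{k}\|\leq6$ and $b_{k}\cdot T=T_{k}$ for all $k$.
\end{thm}

We build $T$ as a sum of disjointly carried pieces, each almost annihilated by the measures chosen before it. The errors are then added to the list of operators to be reproduced. This scheme of successive corrections is in the spirit of S. Brown's technique \cite{Br}. Lemma \ref{words} combines the usual Ces\`aro argument for the ideals $\ell^1(G)(1-\nu)$ (see \cite{Wi}) with a choice of letters inspired by the switching elements of \cite{FHTV}.

\subsection{Measures adapted to a boundary}

By a theorem of Furstenberg, $G$ has a minimal strongly proximal action on a compact Hausdorff space $Z$ with more than one point \cite[Chapter III]{Gl}. We write this action on the right. It has the following property:
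\begin{itemize}
\item[($*$)] for every Radon probability measure $m$ on $Z$, every non-empty open $U\sub Z$ and every $\eps>0$, there is $y\in G$ with $m\{z:zy\in U\}>1-\eps$.
\end{itemize}
The space $Z$ has no isolated points. Otherwise it would be finite, by minimality and compactness, and its uniform measure would violate ($*$). Fix $\zeta\in Z$.

\begin{lem}\label{far}
Let $C\sub G$ be compact.
\begin{itemize}
\item[(i)] If $P\sub Z$ is finite and $U\sub Z$ is non-empty and open, then $Py\sub U$ for some $y\notin C$.
\item[(ii)] If $D\sub G$ is finite and $\zeta d\neq\zeta$ for all $d\in D$, then $xDx^{-1}\cap C=\emptyset$ for some $x\notin C$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We may assume that $P$ has at least two points. Fix $z_{0}\in U$. Property ($*$), for the uniform measure on $P$, gives a net $(y_{i})$ with $zy_{i}\to z_{0}$ for all $z\in P$. A cluster point of this net in $G$ would map two points to $z_{0}$. Hence the net eventually leaves $C$.

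(ii) We may assume that $D$ contains some element $d_{0}$. Put $C'=C\cup Cd_{0}C^{-1}$. It suffices to find $x$ with $xDx^{-1}\cap C'=\emptyset$, since this forces $x\notin C$.

Choose an open set $U\ni\zeta$ with $U\cap Ud=\emptyset$ for all $d\in D$. Let $m_{r}$ be a right Haar measure, $V$ a compact neighborhood of the identity, and $L=V\cup VC'$. Apply ($*$) to the normalized image of $m_{r}|_{L}$ under $g\mapsto\zeta g$. We obtain $x$ such that
\[N=\{g\in L:\ \zeta gx\notin U\}\quad\text{satisfies}\quad m_{r}(N)<m_{r}(V)/2.\]
Suppose that $c=xdx^{-1}\in C'$ for some $d\in D$. By right invariance there is $v\in V\setminus(N\cup Nc^{-1})$. Then $\zeta vx\in U$ and $(\zeta vx)d=\zeta vcx\in U$, contrary to the choice of $U$.
\end{proof}

\begin{defin}
A finitely supported probability measure $\mu$ on $G$ is \textit{admissible} if $s\mapsto\zeta s$ is injective on its support.
\end{defin}

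\begin{lem}\label{words}
Let $\mu$ be admissible, $C\sub G$ compact and $\eps>0$. There are a finitely supported probability measure $\kappa$ on $G\setminus C$ and an admissible measure $\mu'$ such that $\|(1-\mu\kappa)\mu'\|\leq\eps$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the support of $\mu$. Let $W_{m}$ be the finite set of formal words
\[s_{0}y_{i_{1}}s_{1}\cdots y_{i_{j}}s_{j}\qquad(j\geq0,\ s_{0},\dots,s_{j}\in\Sigma),\]
where $i_{1},\dots,i_{j}$ are distinct elements of $\{1,\dots,m\}$. We choose $y_{1},y_{2},\ldots\in G\setminus C$ so that $w\mapsto\zeta w$ is injective on every $W_{m}$.

This holds for $W_{0}=\Sigma$. Suppose that it holds for $W_{m}$. Take an open set $U\ni\zeta$ such that the sets $Uv$, $v\in W_{m}$, are pairwise disjoint. By Lemma \ref{far}(i), choose $y_{m+1}\notin C$ with $\zeta uy_{m+1}\in U\setminus\{\zeta\}$ for all $u\in W_{m}$. A word $w\in W_{m+1}\setminus W_{m}$ has the form $uy_{m+1}v$ with $u,v\in W_{m}$, and $\zeta w\in Uv\setminus\{\zeta v\}$. So $\zeta w\notin\zeta W_{m}$. Moreover $\zeta w$ determines $v$, then $\zeta u$, and then $u$. This completes the induction.

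For positive integers $m$ and $M$, put
\[\kappa=\frac1m\sum_{i=1}^{m}y_{i},\qquad\nu=\frac1M\sum_{j=0}^{M-1}(\mu\kappa)^{j}\mu.\]
By telescoping, $\|(1-\mu\kappa)\nu\|\leq2/M$. The measure $\nu$ is the law of a random product $s_{0}y_{i_{1}}\cdots y_{i_{j}}s_{j}$ with $j<M$ and independent uniform indices. An index is repeated with probability at most $M^{2}/(2m)$. Let $\mu'$ be the law conditioned on no repetition. Then $\mu'$ is admissible and $\|\mu'-\nu\|\leq M^{2}/m$. Hence
\[\|(1-\mu\kappa)\mu'\|\leq2/M+2M^{2}/m.\]
Take first $M$ and then $m$ large.
\end{proof}

\subsection{Proof of the factorization theorem}

The next lemma is one step of the construction.

\begin{lem}\label{step}
Let $\mu$ be admissible, $S,Y\in\cK_{c}$, $C\sub G$ compact and $\eps>0$. There are $x\in G$, $B\in\cK_{c}$, a finitely supported probability measure $\kappa$ and an admissible measure $\mu'$ such that, with
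\[R=\mu\cdot B,\qquad p=1-\mu\kappa,\qquad E=(xp)\cdot(Y+R)-S,\]
the following hold:
\begin{itemize}
\item[(a)] $\|B\|=\|S\|$ and $\|p\mu'\|\leq\eps$;
\item[(b)] $R$ and $E$ are carried by compact sets disjoint from $C$.
\end{itemize}
\end{lem}
\begin{proof}
Let the compact set $L$ carry $S$ and $Y$, and let $\Sigma$ be the support of $\mu$. No element of $D=\{st^{-1}:s,t\in\Sigma,\ s\neq t\}$ fixes $\zeta$. By Lemma \ref{far}(ii) there is $x$ with
\[xDx^{-1}\cap(L^{-1}L\cup L^{-1}C)=\emptyset,\qquad x\notin L^{-1}C\Sigma\Sigma^{-1}\cup C^{-1}L.\]
Put $B=\sum_{s\in\Sigma}(xs)^{-1}\cdot S$. The summands are carried by the pairwise disjoint sets $Lxs$, so $\|B\|=\|S\|$. The operators $R$, $x\cdot Y$ and
\[x\cdot R-S=\sum_{s,t\in\Sigma,\ s\neq t}\mu(t)\,(xts^{-1}x^{-1})\cdot S\]
are carried by $Lx\Sigma\Sigma^{-1}$, $Lx^{-1}$ and $LxDx^{-1}$ respectively. All three sets miss $C$.

Let the compact set $L'$ carry $Y+R$. By Lemma \ref{words}, choose $\kappa$ and $\mu'$ so that $\|p\mu'\|\leq\eps$ and $\kappa$ is supported outside $\Sigma^{-1}x^{-1}C^{-1}L'$. Then $(x\mu\kappa)\cdot(Y+R)$ is also carried by a compact set missing $C$. This proves (b), since
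\[E=x\cdot Y+(x\cdot R-S)-(x\mu\kappa)\cdot(Y+R).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}]
\textit{Step 1: the recursion.} Start with $\mu_{1}=1$ and $Y_{0}=0$. At stage $n\geq1$ we are given a \textit{target} $S_{n}$ in the unit ball of $\cK_{c}$. It may depend on the earlier stages and is specified in Step 2. Apply Lemma \ref{step} to $\mu_{n}$, $S_{n}$, $Y_{n-1}$ and $\eps=4^{-n}$, with $C$ the union of the carriers chosen for all earlier $R_{l}$ and $E_{l}$. Denote the outcome by $x_{n},B_{n},\kappa_{n},\mu_{n+1},R_{n},p_{n},E_{n}$, and put $Y_{n}=Y_{n-1}+R_{n}$.

The $R_{n}$ have disjoint carriers and $\|R_{n}\|\leq\|S_{n}\|$, so $\|Y_{n}\|\leq1$. Hence $\|E_{n}\|\leq3$. The $E_{n}$ also have disjoint carriers, so
\begin{equation}\label{E}
\Big\|\sum_{n\in I}E_{n}\Big\|\leq3\quad\text{for every finite set }I.
\end{equation}

For $m\geq n$, put
\[c_{n,m}=x_{n}p_{n}p_{n+1}\cdots p_{m},\qquad A_{n,m}=c_{n,m}\cdot Y_{m}\in\cK_{c}.\]
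We have $\|c_{n,m}\mu_{m+1}\|\leq2^{m-n}4^{-m}\leq2^{-m-1}$ and
\begin{align*}
c_{n,m+1}-c_{n,m}&=-c_{n,m}\mu_{m+1}\kappa_{m+1},\\
A_{n,m+1}-A_{n,m}&=(c_{n,m+1}-c_{n,m})\cdot Y_{m+1}+(c_{n,m}\mu_{m+1})\cdot B_{m+1}.
\end{align*}
These differences have norms at most $2^{-m-1}$ and $2^{-m}$ respectively. Thus $c_{n}=\lim_{m}c_{n,m}$ exists in $\ell^{1}(G)$, with $\|c_{n}\|\leq3$, and
\begin{equation}\label{A}
A_{n,n}=S_{n}+E_{n},\qquad\|A_{n,m'}-A_{n,m}\|\leq2^{1-m}\quad(m'\geq m\geq n).
\end{equation}

\textit{Step 2: the targets.} We group the stages into consecutive rounds. Round $j\geq1$ starts with a finite non-empty set $\cI_{j}$ of new labels and, for each $\alpha\in\cI_{j}$, an operator $P_{\alpha}$ in the unit ball of $\cK_{c}$. The set $\cI_{1}$ has one label, with operator $T_{1}$. During round $j$, each label $\alpha\in\cI_{j}$ receives its own set $I_{\alpha}$ of $N_{j}=5\cdot4^{j}$ stages, and $S_{n}=P_{\alpha}$ for $n\in I_{\alpha}$. Let $m_{j}\geq N_{j}$ be the last stage of round $j$.

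For $\alpha\in\cI_{j}$ and $i\geq j$, put
\[\bar A_{\alpha,j-1}=P_{\alpha},\qquad\bar A_{\alpha,i}=\frac{1}{N_{j}}\sum_{n\in I_{\alpha}}A_{n,m_{i}},\qquad D_{\alpha,i}=\bar A_{\alpha,i}-\bar A_{\alpha,i-1}.\]
The operator $D_{\alpha,i}$ lies in $\cK_{c}$ and is known at the end of round $i$. By \eqref{E} and \eqref{A},
\[\|D_{\alpha,j}\|\leq\frac{3+\sum_{n\geq1}2^{1-n}}{N_{j}}=4^{-j},\qquad\|D_{\alpha,i}\|\leq2^{1-m_{i-1}}\leq4^{-i}\quad(i>j).\]
At the end of round $i$ we define $\cI_{i+1}$. It has one label with operator $T_{i+1}$ and, for each $\alpha\in\cI_{1}\cup\dots\cup\cI_{i}$, a label $(\alpha,i)$ with operator
\[P_{(\alpha,i)}=2^{i+1}D_{\alpha,i}.\]
Since $\|P_{(\alpha,i)}\|\leq2^{1-i}\leq1$, the recursion can continue. Since also $T_{k}\to0$, we have $S_{n}\to0$.

\textit{Step 3: removing the errors.} The $R_{n}$ have disjoint carriers and tend to zero. So $Y_{n}$ converges in norm to some $T\in\cK$ with $\|T\|\leq1$, and $A_{n,m}\to c_{n}\cdot T$ as $m\to\infty$. For $\alpha\in\cI_{j}$ let $a_{\alpha}=N_{j}^{-1}\sum_{n\in I_{\alpha}}c_{n}$. Then $\|a_{\alpha}\|\leq3$ and
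\begin{equation}\label{a}
a_{\alpha}\cdot T=\lim_{i}\bar A_{\alpha,i}=P_{\alpha}+\sum_{i\geq j}2^{-i-1}P_{(\alpha,i)}.
\end{equation}
We have $\sum_{i\geq j}2^{-i-1}\leq1/2$. The contraction principle, in the space of bounded families in $\ell^1(G)$, gives a family $(b_{\alpha})$ with $\|b_{\alpha}\|\leq6$ and
\[b_{\alpha}=a_{\alpha}-\sum_{i\geq j}2^{-i-1}b_{(\alpha,i)}\qquad(j\geq1,\ \alpha\in\cI_{j}).\]
By \eqref{a}, the bounded family $r_{\alpha}=b_{\alpha}\cdot T-P_{\alpha}$ satisfies $r_{\alpha}=-\sum_{i\geq j}2^{-i-1}r_{(\alpha,i)}$. Thus $\sup\|r_{\alpha}\|\leq\frac12\sup\|r_{\alpha}\|$, and $b_{\alpha}\cdot T=P_{\alpha}$ for every label $\alpha$. Each $T_{k}$ is one of the $P_{\alpha}$.
\end{proof}

\section{Crossed products and harmonic operators}\label{sec5}

We now combine the last two sections. The equivalence of (i) and (ii) below is the characterization in \cite[Theorem 5.12]{An}. What is new is that (iii), and even (iv), implies (i).

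\begin{thm}\label{main}
For a locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has the AP;
\item[(ii)] $X\fcr G=X\scr G$ for every $\LI$-comodule $X$;
\item[(iii)] $X\fcr G=X\scr G$ for every invariant subspace $X$ of $\LI$, that is, $(\Ran J)^{\perp}=\Bim(J^{\perp})$ for every closed left ideal $J$ of $\LO$;
\item[(iv)] for every closed left ideal $J$ of $\LO$, each compact operator in $(\Ran J)^{\perp}$ belongs to $\Bim(J^{\perp})$.
\end{itemize}
\end{thm}
\begin{proof}
The implication (i)$\implies$(ii) is \cite[Corollary 4.8]{CN}; see also \cite[Theorem 5.12]{An}. The two forms of (iii) agree by Proposition \ref{model}, and (ii)$\implies$(iii)$\implies$(iv) is clear.

(iv)$\implies$(i): Suppose that $G$ fails the AP, and take $T_{k}$ and $\omega_{k}$ from Proposition \ref{series}. Since $G$ is non-amenable, Theorem \ref{fact} gives $T\in\cK$ and a bounded sequence $(b_{k})$ in $\ell^1(G)$ with $b_{k}\cdot T=T_{k}$. Define
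\[X=\wsp\{\Gamma_{\psi}(T):\ \psi\in\cB_{*}\},\qquad\omega(S)=\sum_{k}\omega_{k}(b_{k}\cdot S)\quad(S\in\cB).\]
The space $X$ is invariant, so $X=J^{\perp}$ for a closed left ideal $J$. By construction $T\in F(X)=(\Ran J)^{\perp}$.

The functional $\omega$ is a norm convergent sum of normal functionals, so it is normal. We have $b_{k}\cdot(\lambda_{s}\Gamma_{\psi}(T))=\lambda_{s}\Gamma_{\psi}(T_{k})$. Therefore
\[\omega(\lambda_{s}\Gamma_{\psi}(T))=\sum_{k}\omega_{k}(\lambda_{s}\Gamma_{\psi}(T_{k}))=0\]
for all $s$ and $\psi$, and $\omega$ vanishes on $\Bim(X)$. But $\omega(T)=\sum_{k}\omega_{k}(T_{k})=1$. Hence $T\notin\Bim(J^{\perp})$.
\end{proof}

\begin{remark}
For the family of measures $\{\delta_{e}-h:h\in J\}$, the jointly harmonic functions of \cite{AKT} form the space $J^{\perp}$, and the jointly harmonic operators form $(\Ran J)^{\perp}$. So every group without the AP has a compact jointly harmonic operator outside the w*-closed $L(G)$-bimodule generated by the corresponding harmonic functions.
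\end{remark}

\section{Masa bimodules and Ditkin's property at infinity}\label{sec6}

We turn to ideals of the Fourier algebra. Here the role of Theorem \ref{fact} is played by the following lemma. Its proof takes an infinite product of Schwartz's example of non-synthesis \cite{Sch} and moves it to the circle by the tensor algebra method of Varopoulos \cite{Va}.

\begin{lem}\label{deriv}
There are a bounded sequence $(g_{n})$ in $A(\TT)$, functionals $\sigma,\tau_{n}\in A(\TT)^{*}$ and a constant $c$ such that, for all $w\in A(\TT)$ and $m,n\geq1$,
\begin{equation}\label{tau}
\sigma(1)=1,\qquad\tau_{n}(g_{m}w)=\delta_{mn}\sigma(w),\qquad\sum_{n}|\tau_{n}(w)|\leq c\|w\|.
\end{equation}
\end{lem}
\begin{proof}
We first prove this with $\Omega=(\TT^{3})^{\mathbb{N}}$ in place of $\TT$. For a smooth function $w$ on $\TT^{3}=\mathbb{R}^{3}/(2\pi\mathbb{Z})^{3}$, consider its mean over the sphere of radius $r$ about $0$. Let $\sigma_{0}(w)$ and $\tau_{0}(w)$ be the value and the derivative of this mean at $r=1$. Then $\sigma_{0}(1)=1$ and $\tau_{0}(1)=0$, while for $k\in\mathbb{Z}^{3}\setminus\{0\}$,
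\[\sigma_{0}(e^{ik\cdot y})=\frac{\sin|k|}{|k|},\qquad\tau_{0}(e^{ik\cdot y})=\cos|k|-\frac{\sin|k|}{|k|}.\]
These numbers have modulus at most $\sin1$ and $2$ respectively, so both functionals extend continuously to $A(\TT^{3})$. Let $f$ be a smooth function equal to $|y|-1$ near the unit sphere. Then $\sigma_{0}(fw)=0$ and $\tau_{0}(fw)=\sigma_{0}(w)$ for smooth $w$, and hence for all $w\in A(\TT^{3})$.

On the characters $\chi=\chi_{1}\ot\chi_{2}\ot\cdots$ of $\Omega$, define
\[\sigma'(\chi)=\prod_{l}\sigma_{0}(\chi_{l}),\qquad\tau'_{n}(\chi)=\tau_{0}(\chi_{n})\prod_{l\neq n}\sigma_{0}(\chi_{l}).\]
If exactly $N$ of the $\chi_{l}$ are non-trivial, then $\sum_{n}|\tau'_{n}(\chi)|\leq2N(\sin1)^{N-1}$, which is bounded in $N$. So $\sigma'$ and $\tau_{n}'$ extend to $A(\Omega)$. They satisfy \eqref{tau} with the functions $f_{n}(y_{1},y_{2},\dots)=f(y_{n})$ in place of $g_n$, as one checks when $w$ is a character.

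Now choose disjoint Cantor sets $K_{1},K_{2}\sub\TT$ whose union is a Kronecker set \cite[Theorem 5.2.2]{Ru}. By Varopoulos's theorem \cite{Va}, the contractive homomorphism
\[\pi\colon A(\TT)\to\mathcal{V}:=C(K_{1})\ot_{\pi}C(K_{2}),\qquad\pi(w)(s,t)=w(s+t),\]
is onto. Choose continuous surjections $d_{i}\colon K_{i}\to\Omega$ and probability measures $m_{i}$ on $K_{i}$ whose images are the Haar measure of $\Omega$. Define linear maps $M\colon A(\Omega)\to\mathcal{V}$ and $P\colon\mathcal{V}\to A(\Omega)$ by
\begin{align*}
M(\chi)&=(\chi\circ d_{1})\ot(\chi\circ d_{2}),\\
P(a\ot b)&=\sum_{\chi}\la a,\chi\circ d_{1}\ra_{L^{2}(m_{1})}\la b,\chi\circ d_{2}\ra_{L^{2}(m_{2})}\,\chi.
\end{align*}
Both are contractions, $P$ by the Cauchy--Schwarz and Bessel inequalities. Also $P(1)=1$, and $P(M(h)v)=hP(v)$ for $h\in A(\Omega)$ and $v\in\mathcal{V}$, as is seen when $h$ is a character. By the open mapping theorem there is a bounded sequence $(g_{n})$ with $\pi(g_{n})=M(f_{n})$. Then $\sigma=\sigma'\circ P\circ\pi$ and $\tau_{n}=\tau'_{n}\circ P\circ\pi$ satisfy \eqref{tau}.
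\end{proof}

\begin{thm}\label{ditkin}
A locally compact group $G$ has the AP if and only if $G\times SU(2)\times\TT$ has property $D_{\infty}$.
\end{thm}
\begin{proof}
The AP is stable under extensions \cite[Theorem 1.15]{HK} and implies $D_{\infty}$ \cite[Remark 6.8]{An}. This gives one direction.

Suppose that $G$ fails the AP, and put $H=G\times SU(2)$. Let $\cE$ be the w*-closed space of bounded $A(H)$-module maps from $A(H)$ to $C^{*}_{\lambda}(H)^{*}=B_{\lambda}(H)$. Recall that $A(H)$ is a closed ideal of $B_{\lambda}(H)$. If $\theta\in\cE$ and $u\in A(H)$ has compact support, choose $v\in A(H)$ with $vu=u$; then $\theta(u)=v\theta(u)\in A(H)$. By density $\theta$ takes values in $A(H)$, so $\cE=MA(H)$ isometrically.

For $\varphi\in MA(H)$, put $\Lambda(\varphi)(s)=\int_{SU(2)}\varphi(s,k)\,dk$. The function $\Lambda(\varphi)\times1$ is an average of translates of $\varphi$. By (M3), $\Lambda$ is therefore a contraction into $M_{0}A(G)$. It satisfies $\Lambda(1)=1$ and $\Lambda(A(H))\sub A(G)$. Given $h\in C_{c}(G)$, choose $v\in A(H)$ equal to $1$ on the support of $h\times1$. Then $\int h\Lambda(\varphi)=\la\lambda(h\times1),\varphi v\ra$, which is w*-continuous in $\varphi$.

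Apply Lemma \ref{transfer} with $q$ as in \eqref{q}, and rescale the terms. We obtain $x_{n}\in L(H)$ and $u_{n}\in A(H)$ with $\|x_{n}\|\leq1$, $\sum\|u_{n}\|<\infty$ and
\[\sum_{n}\la x_{n},u_{n}\ra=1,\qquad\sum_{n}\la x_{n},vu_{n}\ra=0\quad\text{for all }v\in A(H).\]

Take $g_{n},\sigma,\tau_{n}$ from Lemma \ref{deriv}. By \eqref{tau}, the operators $\sum_{n}\tau_{n}(\chi)x_{n}$, for $\chi\in\widehat{\TT}$, are uniformly bounded. They define an element $x$ of $L(H\times\TT)\cong\ell^{\infty}(\widehat{\TT},L(H))$ with
\[\la x,v\ot w\ra=\sum_{n}\la x_{n},v\ra\tau_{n}(w),\qquad v\in A(H),\ w\in A(\TT).\]
Let $u=\sum_{n}u_{n}\ot g_{n}\in A(H\times\TT)$. Using \eqref{tau} again, we get
\[\la x,u\ra=\sum_{n}\la x_{n},u_{n}\ra=1,\qquad\la x,(v\ot w)u\ra=\sigma(w)\sum_{n}\la x_{n},vu_{n}\ra=0.\]
The functions $v\ot w$ span a dense subspace of $A(H\times\TT)$. Thus $x$ separates $u$ from the closure of $A(H\times\TT)u$.
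\end{proof}

For a closed ideal $I$ of $A(G)$, let $\Bim_{\infty}(I^{\perp})$ be the w*-closed $\LI$-bimodule generated by $I^{\perp}\sub L(G)$. The next corollary gives negative answers to \cite[Question 4.8]{AKT1} and to the question in \cite[Remark 6.8]{An} whether this bimodule always determines $I$.

\begin{cor}
The connected Lie group $G=SL(3,\mathbb{R})\times SU(2)\times\TT$ fails property $D_{\infty}$. There are closed ideals $I\subsetneq I'$ of $A(G)$ such that
\[\Bim_{\infty}(I^{\perp})=\Bim_{\infty}({I'}^{\perp})\quad\text{and}\quad L(G)\cap\Bim_{\infty}({I'}^{\perp})\neq{I'}^{\perp}.\]
\end{cor}
\begin{proof}
By Theorem \ref{ditkin} and \cite{LdS}, some $u\in A(G)$ lies outside $I=\overline{A(G)u}$. Put $I'=I+\mathbb{C}u$. For $v\in A(G)$, let $S_{v}=(\mathrm{id}\ot v)\circ\delta_{G}$, where $\delta_{G}\colon\cB\to\cB\vt L(G)$ is the canonical coaction. For every closed ideal $J$ of $A(G)$ we have $\Bim_{\infty}(J^{\perp})=\bigcap_{v\in J}\ker S_{v}$; this is \cite[Theorem 3.2]{AKT1}, in the form of \cite[Theorem 6.1]{An}.

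If $T\in\Bim_{\infty}(I^{\perp})$, then $S_{v}(S_{u}T)=S_{vu}T=0$ for all $v\in A(G)$. Since $\delta_{G}$ is injective, $S_{u}T=0$. Hence the two bimodules coincide. In particular $\Bim_{\infty}({I'}^{\perp})$ contains $I^{\perp}$, which is strictly larger than ${I'}^{\perp}$.
\end{proof}

\begin{remark}
Theorem \ref{main} involves no auxiliary group, whereas our proof of Theorem \ref{ditkin} uses the compact factor in an essential way. We do not decide whether a discrete group can fail $D_{\infty}$, or whether property $D_{\infty}$ for $G$ alone implies the AP.
\end{remark}

\end{document}
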